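\documentclass{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Epstein zeta-functions, subconvexity, and Gaussian test functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Blomer's subconvexity bounds for Epstein zeta-functions in $k \geq 2$ variables. One integral representation with a Gaussian test function reduces all cases to elementary lattice point counts. The factor $|t|^{\varepsilon}$ is replaced by logarithms for $k \leq 4$ and is removed for $k \geq 5$. We also give a brief proof of the matching lower bound, and so recover the sup-norm exponent $(k-2)/8$ of degenerate Eisenstein series on ${\rm GL}(k)$ for $k \geq 4$.
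\end{abstract}

\maketitle

\section{Introduction}

An Epstein zeta-function is the Mellin transform of many different theta series, and its size is easiest to read off from one that is adapted to the point of evaluation. This note exploits that freedom. Fix $k \geq 2$ and a real, symmetric, positive-definite $k$-by-$k$ matrix $Z$, and write $Q(x) = x^{\top} Z x$. Epstein \cite{Ep} showed that
$$E(Z, s) = \sum_{0 \neq x \in \mathbb{Z}^k} Q(x)^{-ks/2}, \qquad \Re s > 1,$$
extends meromorphically to $\mathbb{C}$, that its only singularity is a simple pole at $s = 1$, and that a functional equation links it to $E(Z^{-1}, 1-s)$. It may be studied as a Dirichlet series in $s$ or as an automorphic form in $Z$, and we take these in turn.

\subsection{Subconvexity}
The Phragm\'en--Lindel\"of principle shows that $E(Z, s)$ grows polynomially in vertical strips, with exponent at most $k/4$ on the line $\Re s = 1/2$. Blomer \cite[Theorem 1]{Bl} improved this to
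\begin{equation}\label{blomer}
E(Z, 1/2 + it) \ll_{\varepsilon, Z} (1 + |t|)^{k/4 - \delta_k + \varepsilon},
\end{equation}
locally uniformly in $Z$, where $\delta_2 = 1/6$, $\delta_3 = 1/4$ and $\delta_k = 1/2$ for $k \geq 4$. Our aim is a simple proof of \eqref{blomer}. It yields slightly more.

\begin{theorem}\label{thm1}
Let $k \geq 2$, and let $D$ be a compact set of positive-definite symmetric $k$-by-$k$ matrices. For $Z \in D$, $t \in \R$ and $T = 2 + |t|$ we have
$$E(Z, 1/2 + it) \ll_{D} \begin{cases} T^{1/3} \log T, & k = 2,\\ T^{1/2} \log T, & k = 3,\\ T^{1/2} (\log T)^2, & k = 4,\\ T^{k/4 - 1/2}, & k \geq 5. \end{cases}$$
\end{theorem}

A locally bounded function has a continuous majorant, so the implied constant can also be chosen as a continuous function of $Z$.

The argument in \cite{Bl} begins with an approximate functional equation. For $k \geq 3$ it estimates an oscillatory Laplace transform and then quotes G\"otze's bounds \cite{Goe} for theta series in terms of successive minima. For $k = 2$ it adapts the two-dimensional van der Corput method of Titchmarsh \cite{Ti}, who had obtained $T^{1/3} \log T$ for diagonal forms. Fomenko \cite{Fo} reproved Titchmarsh's result by another variant of that method, and Nordentoft \cite{No} gave a detailed treatment of general binary forms that is uniform in the cusp. For mean values in $t$, see \cite{KKL, BH}.

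The proof below needs no approximate functional equation, derivative tests or successive minima, and it quotes nothing deeper than Poisson summation and Stirling's formula. We insert a complex Gaussian into the zeta integral of Riemann and Tate \cite{Ta} and take absolute values inside the integral. This leaves an average of the square root of the number of points of a $2k$-dimensional lattice in the unit ball. For $k \geq 3$ the Gaussian is centred at the origin, and the average is bounded using the integrality of a symplectic form. For $k = 2$ it is centred far from the origin, and the average is bounded by adding up areas of discs.

Several ideas are borrowed. The centred Gaussian amounts to rotating the path in Riemann's integral, as in the work of Hardy \cite{Ha} and Lavrik \cite{La}. Localized test vectors are familiar from the period approach to subconvexity, for instance \cite{Ve}, and our localization for $k = 2$ is on the scale of Titchmarsh's shifts. Lemma \ref{lem1} is a version of Weyl's inequality in the style of Davenport \cite{Da} and G\"otze. The measure estimate \eqref{measure} and the gap principle behind it are due to G\"otze \cite{Goe}; see also \cite{El}, and \cite{BGHM} for the symplectic point of view. What we need of these results is proved in full.\\

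For $k \geq 5$ the bound of Theorem \ref{thm1} is sharp up to the constant, and for $k = 4$ up to the logarithms.

\begin{theorem}\label{thm2}
Let $k \geq 2$, and let $Z$ be a real multiple of a rational matrix. Then
$$\limsup_{t \to \infty} \frac{|E(Z, 1/2 + it)|}{t^{k/4 - 1/2}} > 0.$$
\end{theorem}

For $k \geq 4$ and the identity matrix $I_k$ this is \cite[Theorem 2]{Bl}, and an extension to rational matrices is mentioned there. That proof distinguishes the classes of $k$ modulo $4$ and uses double Dirichlet series when $k$ is odd. We use Hardy's contour integral \cite{Ha} instead, and the only arithmetic input is the periodicity of the theta series.

\subsection{Sup-norms of automorphic forms}
Identify the symmetric space $\mathbb{H}_k$ of ${\rm SL}_k(\R)$ with the positive-definite matrices of determinant one. Then $Z \mapsto E(Z, 1/2 + it)$ is a degenerate Eisenstein series for ${\rm SL}_k(\mathbb{Z})$, whose Laplace eigenvalue satisfies $\lambda(t) \asymp t^2$ for large $t$. The two theorems immediately give the following form of the corollary in \cite{Bl}.

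\begin{cor}
Let $k \geq 4$, and let $\Omega \subseteq \mathbb{H}_k$ be a compact set containing a multiple of a rational matrix, for example one with non-empty interior. Then
$$\limsup_{t \to \infty} \frac{\log \sup_{Z \in \Omega} |E(Z, 1/2 + it)|}{\log \lambda(t)} = \frac{k-2}{8}.$$
\end{cor}

Sarnak's purity conjecture \cite{Sa} predicts that sup-norm exponents of eigenfunctions lie in $\frac{1}{4}\mathbb{Z}$. As Blomer observed, odd values of $k$ show that its analogue for Eisenstein series fails.

\section{Proof of Theorem \ref{thm1}}

Since $E(cZ, s) = c^{-ks/2} E(Z, s)$, we may assume that $\det Z = 1$. The lattices $L_{\pm} = Z^{\pm 1/2} \mathbb{Z}^k$ then have covolume one and are dual to each other, and
$$E(Z, s) = \sum_{0 \neq x \in L_+} |x|^{-ks}.$$
We write $L$ for either of these lattices and $L^{\ast}$ for the other. Implied constants depend only on $k$ and $D$. The non-zero vectors of $L$ have length $\gg 1$, and therefore
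\begin{equation}\label{count}
\#\{x \in L : 0 < |x| \leq Y\} \ll Y^k, \qquad \sum_{x \in L,\ 0 < |x| \leq Y} |x|^{-k/2} \ll Y^{k/2}
\end{equation}
for all $Y > 0$. As $|E(Z, 1/2 + it)|$ is continuous in $(Z, t)$ and even in $t$, we may take $t$ large and positive. We put $e(u) = e^{2\pi i u}$ and $\widehat{F}(\xi) = \int_{\R^k} F(x) e(-x \cdot \xi)\, dx$.

\subsection{Reduction to a counting problem}
By a \emph{Gaussian of width $R$ and Hessian $A$} we mean a function on $\R^k$ of the form
$$x \longmapsto e^{-\pi |x - p|^2/R^2}\, e(q(x)),$$
where $p \in \R^k$ and $q$ is a real polynomial of degree at most two with Hessian matrix $A$. For a real symmetric matrix $A$ and $N \geq 1$, consider the lattice
$$\Lambda_L(A, N) = \bigl\{ \bigl(h/N,\ N(m - Ah)\bigr) : h \in L,\ m \in L^{\ast} \bigr\} \subseteq \R^{2k},$$
and let $\cN_L(A, N)$ be the number of its points in the open unit ball. Clearly $\cN_L(-A, N) = \cN_L(A, N) \geq 1$.

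\begin{lemma}\label{lem1}
If $G$ is a Gaussian of width $M \in [N/2, N]$ and Hessian $A$, then
$$\sum_{0 \neq x \in L} G(x) \ll N^{k/2} \cN_L(A, N)^{1/2}.$$
\end{lemma}

\begin{proof}
As $|G(0)| \leq 1$, we may include the term $x = 0$. We have
$$G(x + h) \overline{G(x)} = c_h\, e^{-\pi |h|^2/(2M^2)}\, e^{-2\pi |x - p + h/2|^2/M^2}\, e(x \cdot Ah)$$
with $c_h$ of modulus one and independent of $x$. Summing over $x, h \in L$ and applying Poisson summation in $x$, we obtain
\begin{align*}
\Bigl| \sum_{x \in L} G(x) \Bigr|^2 &\leq M^k \sum_{h \in L} \sum_{m \in L^{\ast}} \exp\Bigl( -\frac{\pi |h|^2}{2M^2} - \frac{\pi M^2 |m - Ah|^2}{2} \Bigr)\\
&\leq N^k \sum_{v \in \Lambda_L(A, N)} e^{-\pi |v|^2/8}.
\end{align*}
Tile $\R^{2k}$ by cubes of diameter $1/2$. Differences of lattice points in one cube lie in the open unit ball, so each cube contains at most $\cN_L(A, N)$ lattice points. The last sum is therefore $\ll \cN_L(A, N)$.
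\end{proof}

We give $\SO(k)$ the Haar measure $d\kappa$ whose total mass is the area $\omega$ of the unit sphere in $\R^k$. For $x \neq 0$, polar coordinates then show that
\begin{equation}\label{polar}
\int_0^{\infty} \int_{\SO(k)} F(r \kappa x)\, r^{ks}\, d\kappa\, \frac{dr}{r} = |x|^{-ks} \int_{\R^k} F(y) |y|^{k(s-1)}\, dy
\end{equation}
whenever the right-hand side converges absolutely.

\begin{lemma}\label{lem2}
Let $R \geq 2$ and $a = (1 - R^{-4})^{1/2}$. Let $\Phi$ be a Gaussian of width $R$ whose Hessian $A$ is diagonal with each diagonal entry equal to $a$ or $-a$, and put
$$\gamma(s) = \int_{\R^k} \Phi(y) |y|^{k(s-1)}\, dy, \qquad \Re s > 0.$$
Then for $\Re s = 1/2$ we have
$$\gamma(s) E(Z, s) \ll R^{k/2} \sum_{L = L_{\pm}} \ \sum_{1 \leq X = 2^j \leq R} \cM_L(X),$$
where
$$\cM_L(X) = \int_X^{2X} \int_{\SO(k)} \cN_L\bigl(r^2 \kappa^{\top} A \kappa,\, R/X\bigr)^{1/2}\, d\kappa\, \frac{dr}{r}.$$
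\end{lemma}

\begin{proof}
We first check that $\widehat{\Phi}$ is a Gaussian of width $R$ and Hessian $-A$. Up to a translation, a linear phase and a constant of modulus one, $\Phi(x)$ equals $\exp(-\pi x^{\top} W x)$ with $W = R^{-2} I_k - iA$. The Fourier transform of the latter function is $(\det W)^{-1/2} \exp(-\pi \xi^{\top} W^{-1} \xi)$. By the choice of $a$ we have $W^{-1} = \overline{W}$ and $|\det W| = 1$. The claim follows, because the Fourier transform interchanges translations and linear phases.

Put $\Phi_+ = \Phi$, $\Phi_- = \widehat{\Phi}$ and
$$\theta_{\pm}(r) = \int_{\SO(k)} \sum_{0 \neq x \in L_{\pm}} \Phi_{\pm}(r \kappa x)\, d\kappa.$$
By \eqref{polar} we have $\gamma(s) E(Z, s) = \int_0^{\infty} \theta_+(r) r^{ks}\, dr/r$ for $\Re s > 1$. In the range $r < 1$ we substitute Poisson's formula $\theta_+(r) + \omega \Phi_+(0) = r^{-k} (\theta_-(1/r) + \omega \Phi_-(0))$ and get
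$$\gamma(s) E(Z, s) = \int_1^{\infty} \bigl( \theta_+(r) r^{ks} + \theta_-(r) r^{k(1-s)} \bigr) \frac{dr}{r} - \frac{\omega \Phi_+(0)}{ks} - \frac{\omega \Phi_-(0)}{k(1-s)}.$$
The integral is entire, so this identity persists on $\Re s = 1/2$. On that line the last two terms are $O(1)$, and we estimate the integral in absolute value.

For $X \leq r \leq 2X$, the function $x \mapsto \Phi_{\pm}(r \kappa x)$ is a Gaussian of width $R/r$ and Hessian $\pm r^2 \kappa^{\top} A \kappa$. If $X \leq R$, Lemma \ref{lem1} with $N = R/X$ gives
$$\int_X^{2X} |\theta_{\pm}(r)|\, r^{k/2}\, \frac{dr}{r} \ll R^{k/2} \cM_{L_{\pm}}(X).$$
For $r \geq R$ we apply \eqref{polar} to the restriction of $|\Phi_{\pm}(y)|$ to $|y| \geq R|x|$. By \eqref{count},
\begin{align*}
\int_R^{\infty} |\theta_{\pm}(r)|\, r^{k/2}\, \frac{dr}{r} &\leq \int_{\R^k} \frac{|\Phi_{\pm}(y)|}{|y|^{k/2}} \sum_{\substack{x \in L_{\pm}\\ 0 < |x| \leq |y|/R}} |x|^{-k/2}\, dy\\
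&\ll R^{-k/2} \int_{\R^k} |\Phi_{\pm}(y)|\, dy = R^{k/2}.
\end{align*}
Since $\cM_L(1) \gg 1$, this proves the lemma.
\end{proof}

\subsection{The case \texorpdfstring{$k \geq 3$}{k >= 3}}
We begin with the gap principle.

\begin{lemma}\label{lem3}
Let $H, \eta > 0$, and let $J \subseteq \R$ be an interval of length one. The set of $\tau \in J$ for which there are $h \in L$ and $m \in L^{\ast}$ with $0 < |h| \leq H$ and $|m - \tau h| \leq \eta$ has measure $\ll H\eta$.
\end{lemma}

\begin{proof}
It suffices to prove this for $H/2 < |h| \leq H$ and to sum a geometric series. We may assume $H \gg 1$ and $H\eta \leq 1/4$, since otherwise the set is empty or the bound is trivial. The shell $H/2 < |h| \leq H$ is a union of $O(1)$ sets of diameter at most $H/2$, and we restrict $h$ to one of them. Any two such vectors satisfy
$$h \cdot h' = \tfrac{1}{2} \bigl( |h|^2 + |h'|^2 - |h - h'|^2 \bigr) \geq H^2/8.$$
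Cover $J$ by $O(H^2)$ intervals of length $1/(4H^2)$, and let $(\tau, h, m)$, $(\tau', h', m')$ be two solutions with $\tau, \tau'$ in the same interval. Then
\begin{equation}\label{pairing}
m \cdot h' - m' \cdot h = (\tau - \tau')\, h \cdot h' + (m - \tau h) \cdot h' - (m' - \tau' h') \cdot h.
\end{equation}
The left-hand side is an integer, and the right-hand side has absolute value at most $1/4 + 2H\eta < 1$. Hence both vanish, which forces $|\tau - \tau'| \leq 16\eta/H$. Each of the $O(H^2)$ intervals thus contributes measure at most $16\eta/H$.
\end{proof}

Let $N \geq 1$, and let $\ell(\tau)$ be the minimum of $1$ and the length of a shortest non-zero vector of $\Lambda_L(\tau I_k, N)$. For $v = (v_1, v_2)$ and $v' = (v_1', v_2')$ in this lattice, the symplectic product $v_2 \cdot v_1' - v_2' \cdot v_1$ is an integer, by \eqref{pairing} with $\tau = \tau'$. Its absolute value is at most $|v| |v'|$, so it vanishes if $|v|, |v'| < 1$. The lattice points in the open unit ball therefore span an isotropic subspace of $\R^{2k}$, which has dimension at most $k$. They are $\ell(\tau)$-separated, and comparing volumes of balls in that subspace gives
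\begin{equation}\label{packing}
\cN_L(\tau I_k, N) \leq (3/\ell(\tau))^k.
\end{equation}

A non-zero vector of $\Lambda_L(\tau I_k, N)$ has length $\gg 1/N$ if $h \neq 0$, and length $\gg 1$ if $h = 0$. In particular $\ell(\tau) \gg 1/N$. Moreover,
\begin{equation}\label{measure}
{\rm meas}\, \{\tau \in J : \ell(\tau) \leq \delta\} \ll \delta^2
\end{equation}
for every interval $J$ of length one. Indeed, this is trivial for $\delta \gg 1$, while for small $\delta$ only vectors with $h \neq 0$ matter and Lemma \ref{lem3} applies with $H = \delta N$ and $\eta = \delta/N$. Splitting $J$ according to the dyadic size of $\ell(\tau)$, we deduce from \eqref{packing} and \eqref{measure} that
\begin{equation}\label{mean}
\int_J \cN_L(\tau I_k, N)^{1/2}\, d\tau \ll \sum_{1/N \ll \delta = 2^{-j} \leq 1} \delta^{2 - k/2} \ll B_k(N),
\end{equation}
where $B_3(N) = 1$, $B_4(N) = \log 2N$ and $B_k(N) = N^{k/2 - 2}$ for $k \geq 5$.

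We now apply Lemma \ref{lem2} with
$$R = t^{1/2}, \qquad \Phi(x) = e^{-\pi w |x|^2}, \qquad w = t^{-1} + ia, \qquad A = -a I_k.$$
Here $|w| = 1$ and $\arg w = \pi/2 + O(1/t)$, so Stirling's formula gives
$$|\gamma(s)| = \frac{\omega}{2} \bigl| (\pi w)^{-ks/2}\, \Gamma(ks/2) \bigr| \asymp t^{k/4 - 1/2}, \qquad s = 1/2 + it.$$
In $\cM_L(X)$ we substitute $\tau = ar^2$. Then $dr/r \ll X^{-2} d\tau$, and the range of $\tau$ is covered by $O(X^2)$ intervals of length one. Hence $\cM_L(X) \ll B_k(R/X)$ by \eqref{mean}, and
$$E(Z, 1/2 + it) \ll t^{1/2} \sum_{1 \leq X = 2^j \leq t^{1/2}} B_k(t^{1/2}/X).$$
The sum is $O(\log t)$ for $k = 3$, $O((\log t)^2)$ for $k = 4$ and $O(t^{k/4 - 1})$ for $k \geq 5$, as required.

\subsection{The case \texorpdfstring{$k = 2$}{k = 2}}
We identify $\R^2$ with $\mathbb{C}$. Let $2 \leq R \leq t^{1/6}$, let $a$ be as in Lemma \ref{lem2}, and put $P = (t/(\pi a))^{1/2} \asymp t^{1/2}$. Define $\Phi$ by
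$$\Phi(P + u) = e^{-\pi |u|^2/R^2} \exp\Bigl( -2it\, \Re \Bigl( \frac{u}{P} - \frac{u^2}{2P^2} \Bigr) \Bigr), \qquad u \in \mathbb{C}.$$
This is a Gaussian of width $R$ and Hessian $A = {\rm diag}(a, -a)$. Its phase cancels the linear and quadratic Taylor terms of $2t \log |P + u|$. Since $t/P^3 \asymp 1/P$, we find for $|u| \leq P/2$ that
$$\Phi(P + u)\, |P + u|^{-1 + 2it} = P^{-1 + 2it}\, e^{-\pi |u|^2/R^2} \Bigl( 1 + O\Bigl( \frac{|u| + |u|^3}{P} \Bigr) \Bigr).$$
We integrate over $u$. The region $|u| > P/2$ contributes $O(t^{-10})$ both to $\gamma(1/2 + it)$ and to the integral of the main term, because $P/R \gg t^{1/3}$ and $|P + u|^{-1}$ is locally integrable. Thus
$$\gamma(1/2 + it) = P^{-1 + 2it} R^2 \bigl( 1 + O(R^3/P) \bigr).$$
We choose $R = c\, t^{1/6}$ with a sufficiently small absolute constant $c > 0$, so that
\begin{equation}\label{local}
|\gamma(1/2 + it)| \gg t^{-1/6}.
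\end{equation}

It remains to bound $\cM_L(X)$. If $\kappa$ is multiplication by $e^{i\phi}$, then $r^2 \kappa^{\top} A \kappa$ is the map $h \mapsto \tau \overline{h}$ with $\tau = a r^2 e^{-2i\phi}$. We write $N = R/X$, use $\cN_L^{1/2} \leq \cN_L$, and change variables to $\tau$. With $d^2\tau$ denoting area measure, this gives
$$\cM_L(X) \ll X^{-4} \int_{|\tau| \leq 4X^2} \#\bigl\{ (h, m) \in L \times L^{\ast} : |h| < N,\ |m - \tau \overline{h}| < 1/N \bigr\}\, d^2\tau.$$
The pairs with $h = 0$ contribute $O(1)$. By \eqref{count} there are $O(N^2)$ other vectors $h$. For each of them only the $O(X^4 |h|^2)$ vectors $m$ with $|m| \leq 4X^2 |h| + 1$ can occur, and each pair $(h, m)$ confines $\tau$ to a disc of area $\pi (N|h|)^{-2}$. Hence $\cM_L(X) \ll 1$. Lemma \ref{lem2} and \eqref{local} now yield
$$E(Z, 1/2 + it) \ll t^{1/6} R \log R \ll t^{1/3} \log t,$$
and Theorem \ref{thm1} is proved.

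\section{Proof of Theorem \ref{thm2}}

After scaling we may assume that $Z$ has integer entries. Implied constants may now depend on $Z$. The function
$$\theta(w) = \sum_{0 \neq x \in \mathbb{Z}^k} e^{-w Q(x)} = \frac{k}{4\pi i} \int_{(2)} \Gamma(ks/2)\, w^{-ks/2} E(Z, s)\, ds, \qquad \Re w > 0,$$
has period $2\pi i$. For fixed $w$ the integrand decays exponentially in vertical strips, since $|\arg w| < \pi/2$ and $E(Z, s)$ grows polynomially. We move the contour to $\Re s = 1/2$; the pole at $s = 1$ contributes a constant multiple of $w^{-k/2}$.

Take $w = y + 2\pi i$ with $y > 0$ small. Then $\theta(w) = \theta(y) \gg y^{-k/2}$, as one sees from the terms with $Q(x) \leq 1/y$. On the other hand $|w| \asymp 1$ and $0 < \arg w \leq \pi/2 - y/7$. So the residue is $O(1)$, and Stirling's formula gives
$$y^{-k/2} \ll 1 + \int_0^{\infty} (1 + t)^{k/4 - 1/2}\, |E(Z, 1/2 + it)|\, e^{-yt/7}\, dt.$$
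If $E(Z, 1/2 + it)$ were $o(t^{k/4 - 1/2})$, the right-hand side would be $o(y^{-k/2})$ as $y \to 0$, because $\int_0^{\infty} t^{k/2 - 1} e^{-yt/7}\, dt \asymp y^{-k/2}$. This contradiction proves Theorem \ref{thm2}.

\end{document}
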